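\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KVar}{\mathrm{K}\mathbf{Var}_{\CC}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rep}{\mathfrak{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}

\title[Representation varieties via the squaring map]{Motivic classes of $\SL_2$-representation varieties\\ via the squaring map}
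\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by hand, of Gonz\'alez-Prieto's formula for the virtual classes of parabolic $\SL_2(\CC)$-representation varieties, for every genus and any number of marked points of Jordan type. The proof takes place in the Grothendieck ring of varieties modulo the relation that smooth conic bundles are multiplicative, and nothing is inverted. The original computation uses this relation implicitly. We show that it cannot be omitted: in the Grothendieck ring itself the formula holds in genus at most one, but fails in genus two.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\SL_2$ over $\CC$ and let $\Sigma_g$ be the closed orientable surface of genus $g$. Denote by $[J_+]$ and $[J_-]$ the conjugacy classes of non-scalar matrices of trace $2$ and $-2$. Consider a parabolic structure $Q$ on $\Sigma_g$, that is, a finite set of marked points, each labelled by $[J_+]$, $[J_-]$ or $\{-\Id\}$. The representations of the fundamental group of the punctured surface with these holonomies form the parabolic representation variety $\Rep_G(\Sigma_g,Q)$.

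Let $r$ be the number of points labelled $[J_\pm]$. Put $\sigma=1$ or $\sigma=-1$ according as the number of points labelled $[J_-]$ or $\{-\Id\}$ is even or odd. Since $[J_-]=-[J_+]$, the variety $\Rep_G(\Sigma_g,Q)$ is isomorphic to
$$
\Rep_{g,r}^{\sigma}=\Big\{(A_i,B_i,C_j)\in G^{2g}\times[J_+]^r\ \Big|\ \prod_{i=1}^g[A_i,B_i]\prod_{j=1}^rC_j=\sigma\Id\Big\}.
$$

Invariants of such varieties have been obtained in several ways. The arithmetic method of \cite{HRV} counts points over finite fields with the Frobenius character formula, and yields Deligne--Hodge polynomials. The geometric method of \cite{LMN} obtains these polynomials from stratifications. It was carried out for arbitrary genus and at most one marked point in \cite{MM}, and for a torus with two marked points in \cite{LM}. It was then recast as a Topological Quantum Field Theory (TQFT) in \cite{GLM}.

Gonz\'alez-Prieto \cite{GP} used a TQFT to give a formula for the class of $\Rep^\sigma_{g,r}$ in the Grothendieck ring of varieties $\KVar$, as a polynomial in $q=[\Aff^1]$. His argument inverts $q$ and $q\pm1$, computes an $8\times8$ matrix for a marked point, takes a second $8\times8$ matrix for a handle from \cite{MM}, and diagonalizes them by computer. It also identifies classes of varieties with their monodromy representations. As Remark \ref{rmk:ring} explains, this identification forces the relation
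\begin{equation}\label{eq:conic}
[P]=(q+1)[Y]\qquad\text{for every smooth conic bundle }P\to Y.
\end{equation}
We write $\cK$ for the quotient of $\KVar$ by \eqref{eq:conic}. Virtual Hodge structures and Deligne--Hodge polynomials factor through $\cK$.

The closest later work is that of Vogel \cite{V1}; see also \cite[Chapter 5]{V2}. He works explicitly in $\cK$, and he avoids localization by replacing the TQFT with convolution of varieties over $G$, evaluated on every pair from a list of generators. For closed surfaces he finds that $\Sigma_g$ gives the same class as the connected sum of $2g$ projective planes. He suspects that his identities remain true in $\KVar$.

Our purpose is to reduce the whole calculation to a few convolution identities. Section \ref{sec:functions} sets up the notation and counts the hyperplane sections of $G$. In Section \ref{sec:sl2} we replace each commutator by two squares at the outset. The class of the squaring map is read off from the Cayley--Hamilton theorem, and splits as $\Phi+E$. One pencil of hyperplanes shows that $E*E=\Phi*E$, which disposes of the genus. One integral over $\PP^1$ disposes of the marked points. This gives the main result.

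\begin{thmA}
For all $g,r\geq0$ and $\sigma=\pm1$, the following holds in $\cK$:
\begin{align*}
[\Rep_{g,r}^\sigma]={}&(q^3-q)^{2g-1}(q^2-1)^r+q(q^2-1)^{2g-1}\,0^r\\
&+\tfrac12a_\sigma(q+1)(q^2-q)^{2g-1}(q-1)^r+\tfrac12b_\sigma(q-1)(q^2+q)^{2g-1}(-q-1)^r.
\end{align*}
Here $0^0=1$, the right hand side lies in $\ZZ[q]$, and
\begin{itemize}
\item if $\sigma=1$, then $a_\sigma=2^{2g}+q-3$ and $b_\sigma=2^{2g}+q-1$;
\item if $\sigma=-1$, then $a_\sigma=2^{2g}-2$ and $b_\sigma=-2^{2g}$.
\end{itemize}
\end{thmA}

This covers all four cases of the main theorem of \cite{GP}. We index them as in Theorem 5.10 and Remark 5.11 of that paper, where $r$ counts only the points of Jordan type. The proof of Theorem A ends with Section \ref{sec:sl2}, and it quotes no earlier computation.

The statement in \cite{GP} is printed in $\KVar$ rather than in $\cK$. We do not prove that version, because it is false. Section \ref{sec:full}, which Theorem A does not use, establishes the following.

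\begin{thmB}
For $g\leq1$, the formula of Theorem A holds in $\KVar$. For $g=2$, $\sigma=-1$ and every $r\geq0$ it fails in $\KVar$, even after inverting all non-zero polynomials in $q$.
\end{thmB}

The obstruction is a divisor of the genus two variety that carries the Brauer class of Hassett, Pirutka and Tschinkel \cite{HPT}. A related phenomenon was found in \cite{BKS}: over non-closed fields, fibres of the commutator map can be irrational. We do not know whether the formula holds in $\KVar$ for the remaining values of $g$ and $\sigma$.

\section{Motivic functions}\label{sec:functions}

\subsection{Grothendieck rings modulo conic bundles}

For a variety $X$ over a field containing $\CC$, let $\cK(X)$ be the Grothendieck ring of varieties over $X$, modulo \eqref{eq:conic} for all varieties $Y$ over $X$. These relations span an ideal, and are preserved by pullback and pushforward.

We regard $f\in\cK(X)$ as a function on $X$. Its value at a point $x\in X(K)$, for $K$ a field, is the pullback $f(x)\in\cK(\operatorname{Spec}K)$. We write $\int$ for pushforward, $\one$ for the unit, and $\one_C$ for the class of the locus where a condition $C$ holds. Integrals can be evaluated fibre by fibre and in any order, by base change.

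A function whose values all vanish is zero. Indeed, the finitely many relations that express its vanishing at a generic point spread out to an open set, and one concludes by noetherian induction. So we may check identities pointwise, over an arbitrary field $K\supseteq\CC$. All of this is equally valid without the relation \eqref{eq:conic}.

\subsection{Virtual double coverings}

For $a\in K$ put
$$
\eps(a)=[\{y\mid y^2=a\}]-1.
$$
Then $\eps(0)=0$, $\eps(1)=1$ and $\int_{\Aff^1}\eps=0$. Also $\eps(ab^2)=\eps(a)$ for $b\neq0$, so non-zero complex factors can be dropped inside $\eps$. The roots of a quadratic polynomial of discriminant $\Delta$ have class $1+\eps(\Delta)$. The curve $uv=w$ has class $q-1+q\one_{w=0}$. Hence, for a quadratic polynomial $p$ of discriminant $\Delta$,
\begin{equation}\label{eq:quadric}
[\{(u,v,y)\mid uv=p(y)\}]=q^2+q\,\eps(\Delta).
\end{equation}

\begin{lem}\label{lem:hyperplane}
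Let $m$ be a non-zero $2\times2$ matrix over $K$ and let $c\in K$. Then
$$
[\{x\in G\mid\tr(mx)=c\}]=q^2+q\,\eps(c^2-4\det m)-q\one_{\det m=0}.
$$
\end{lem}

\begin{proof}
If $m$ is invertible, $y=mx$ runs over the matrices of trace $c$ and determinant $\det m$. These are given by $y_{12}y_{21}=y_{11}(c-y_{11})-\det m$, and \eqref{eq:quadric} applies. If $m$ has rank one, translations on both sides turn the equation into $x_{11}=c$. This has class $q^2$ for $c\neq0$, and $q^2-q$ for $c=0$.
\end{proof}

The relation \eqref{eq:conic} enters only through the next lemma.

\begin{lem}\label{lem:mult}
For $a,b\in K$ we have $q\,\eps(a)\eps(b)=q\,\eps(ab)$.
\end{lem}

\begin{proof}
We may assume $ab\neq0$. The surface $x^2-ay^2=z^2-b$ has class $q^2+q\,\eps(ab)$, by \eqref{eq:quadric} with $u=x-z$ and $v=x+z$. Now fibre it over $z$. If $z^2\neq b$, the fibre is a smooth conic minus its points at infinity, of class $q-\eps(a)$ by \eqref{eq:conic}. If $z^2=b$, it is a pair of lines, of class $1+(q-1)(1+\eps(a))=q-\eps(a)+q\,\eps(a)$. The total is
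$$
q(q-\eps(a))+(1+\eps(b))\,q\,\eps(a)=q^2+q\,\eps(a)\eps(b).\qedhere
$$
\end{proof}

\begin{rmk}\label{rmk:ring}
In \cite[Section 3.2]{GP}, the class of a covering is identified with its rational monodromy representation. This imposes the rule $\eps(a)\eps(b)=\eps(ab)$, which is used there from Example 3.3 on. The rule implies \eqref{eq:conic}. Indeed, it gives the conic $ax^2+by^2=1$ the class
$$
\int_u\big(1+\eps(au)\big)\big(1+\eps(b(1-u))\big)=q+\eps(ab)\int_u\eps(u-u^2)=q-\eps(ab),
$$
and the points at infinity add $1+\eps(ab)$. So Theorem A holds in any quotient of $\KVar$ obtained by imposing this rule over all bases.
\end{rmk}

\section{$\SL_2(\CC)$-representation varieties}\label{sec:sl2}

As in \cite{V1}, we use the convolution
$$
(f_1*f_2)(h)=\int_{x\in G}f_1(x)f_2(x^{-1}h)
$$
on $\cK(G)$. It is associative, its unit is $\delta=\one_{h=\Id}$, and it is commutative on conjugation invariant functions. Powers of functions on $G$ will be convolution powers. We write $t=\tr h$ and $\bar f(h)=f(-h)$, and we define
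\begin{gather*}
N=\one_{t=2},\qquad e=\eps(2-t),\qquad\St=\eps(t^2-4)+q\delta+q\bar\delta,\\
\Phi=\one-N+q^2\delta,\qquad E=e+q\delta.
\end{gather*}
Note that $1+\St(h)$ is the class of the set of lines fixed by $h$. The functions $\St$ and $E$ are modelled on the Steinberg and Weil characters of $\SL_2(\FF_q)$, but we need no representation theory. Lemma \ref{lem:mult} gives the pointwise identity
\begin{equation}\label{eq:twist}
q\,\eps(t^2-4)\,e=q(\bar e-N).
\end{equation}

\subsection{Commutators and squares}

Let $S\in\cK(G)$ be the class of the map $x\mapsto-x^2$; the same choice of sign is made in \cite{V3}. The first half of the next lemma adapts a classical bijection for finite groups in which each element is conjugate to its inverse (compare \cite[Exercise 7.69]{Sta}).

\begin{lem}\label{lem:squares}
The commutator map $G^2\to G$ has class $S*S$, and $S=\Phi+E$. Both statements hold without the relation \eqref{eq:conic}.
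\end{lem}

\begin{proof}
For each $B\in G(K)$ there is $P\in G(K)$ with $PBP^{-1}=B^{-1}$. This is clear if $B$ is scalar. Otherwise choose a basis $v,Bv$ of $K^2$. Swapping the two vectors conjugates $B$ to $B^{-1}$, so $\sqrt{-1}$ times this swap will do. The substitution $A\mapsto AP$ now shows that the maps $ABA^{-1}B^{-1}$ and
$$
AB^{-1}A^{-1}B^{-1}=A^2(A^{-1}B^{-1})^2
$$
have the same class. Since $(A,B)\mapsto(A,A^{-1}B^{-1})$ is an automorphism of $G^2$, this class is $S*S$.

Let $h=-x^2$ and $y=\tr x$. By Cayley--Hamilton, $h=\Id-yx$, so $y^2=2-t$. For $t\neq2$, each of these square roots gives the solution $x=(\Id-h)/y$, and $S(h)=1+e(h)$. For $t=2$ we must have $y=0$ and $h=\Id$. Then $x$ is any element of trace zero, and these have class $q^2+q$. Thus $S=\one-N+e+(q^2+q)\delta$.
\end{proof}

Since $[J_+]\subseteq G$ has class $N-\delta$, we obtain
\begin{equation}\label{eq:conv}
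[\Rep^\sigma_{g,r}]=\big(S^{2g}*(N-\delta)^r\big)(\sigma\Id).
\end{equation}
Convolution with $\one$ is given by $\one*f=(\int f)\one$, where
\begin{equation}\label{eq:integrals}
\textstyle\int\one=q^3-q,\qquad\int N=q^2,\qquad\int\St=0,\qquad\int E=0.
\end{equation}
The second value is Lemma \ref{lem:hyperplane}. The third holds because the stabilizer of a line has class $q^2-q$, and the fourth because $\int S=q^3-q=\int\Phi$.

\subsection{Marked points of Jordan type}

\begin{prop}\label{prop:N}
We have
$$
N*N=q^2\delta+q\one-\St,\qquad N*\St=\St,\qquad N*E=q\bar E.
$$
\end{prop}

\begin{proof}
Consider the pairs $(L,n)$, with $L\in\PP^1$ and $n$ a matrix such that $\operatorname{im}n\subseteq L\subseteq\ker n$. They form a line bundle over $\PP^1$ (the Springer resolution), and the map $(L,n)\mapsto\Id-n$ has class $N+q\delta$. We have $\tr((\Id-n)^{-1}h)=t+\tr(nh)$, and the linear form $\tr(nh)$ vanishes on the fibre over $L$ exactly when $hL=L$. So, for any function $\phi$ on $\Aff^1$,
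$$
(N+q\delta)*\phi(t)=(1+\St)\,q\,\phi(t)+(q-\St)\textstyle\int\phi,
$$
that is,
$$
N*\phi(t)=q\,\St\cdot\phi(t)+(q-\St)\textstyle\int\phi.
$$
Taking $\phi(t)=N$ gives the first identity, as $\St\cdot N=q\delta$. For $\phi(t)=\eps(t^2-4)$ we have $\int\phi=-1$ and $\St\cdot\phi(t)=\one-N-\bar N$. Hence $N*\eps(t^2-4)=\St-qN-q\bar N$, which is the second identity. For $\phi(t)=e$ we get $N*e=q(\bar e-N)+q^2\bar\delta$ by \eqref{eq:twist}, which is the third.
\end{proof}

\subsection{Arbitrary genus}

\begin{prop}\label{prop:E}
We have $E*E=q^2E-q\bar E=\Phi*E$.
\end{prop}

\begin{proof}
The second equality follows from \eqref{eq:integrals} and Proposition \ref{prop:N}. For the first, fix $h$ and put $\ell(x)=2-\tr x$. We claim that
\begin{equation}\label{eq:merge}
(e*e)(h)=\int_x\eps(\ell(x))\,\eps(\ell(xh))=\int_x\eps\big(\ell(x)\ell(xh)\big).
\end{equation}
The difference of the integrands is $\theta(\ell(x),\ell(xh))$, where $\theta(a,b)=\eps(a)\eps(b)-\eps(ab)$. We have $\int_{\Aff^2}\theta=0$, and $q\theta=0$ by Lemma \ref{lem:mult}. If $h=\pm\Id$, the difference depends only on $\tr x$, whose level sets have classes divisible by $q$. Otherwise, each fibre of $x\mapsto(\ell(x),\ell(xh))$ is a quadric in $\PP^2$ minus its locus at infinity, and that locus is the same for all fibres. A quadric in $\PP^2$ is a smooth conic or a cone with a rational vertex, so its class is $1$ modulo $q$. Thus the class of the fibre is constant modulo $q$. In both cases the difference integrates to zero, proving \eqref{eq:merge}.

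For all $a,b$ we have $\eps(ab)=\int_{s\in\Aff^1}\eps(s)\one_{b=sa}$. Therefore
$$
(e*e)(h)=\int_s\eps(s)\,[H_s],\qquad H_s=\{x\in G\mid\tr((h-s\Id)x)=2-2s\}.
$$
Since $(2-2s)^2-4(s^2-ts+1)=4s(t-2)$, Lemma \ref{lem:hyperplane} gives
$$
[H_s]=q^2+q\,\eps(s(2-t))-q\one_{s^2-ts+1=0}
$$
unless $h=s\Id$. In that case $H_1=G$ or $H_{-1}=\emptyset$, and we must add $q^3-q^2$ or $-q^2$ respectively.

We integrate the three terms against $\eps(s)$. The first gives $0$, and the second gives $q(q-1)e$ by Lemma \ref{lem:mult}. For the third, suppose that $t\neq2$. A root $s$ satisfies $s(t-2)=(s-1)^2\neq0$, so $\eps(s)=e$. We get $-q(1+\eps(t^2-4))e$, which is $-q(e+\bar e)$ by \eqref{eq:twist}. The last expression is also correct for $t=2$, where $s=1$ is the only root. Altogether,
$$
e*e=(q^2-2q)e-q\bar e+(q^3-q^2)\delta-q^2\bar\delta.
$$
Adding $2qe+q^2\delta$ gives $E*E=q^2E-q\bar E$.
\end{proof}

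\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:E} and the binomial theorem,
\begin{equation}\label{eq:power}
S^{2g}=\Phi^{2g}+(2^{2g}-1)\,\Phi^{2g-1}*E,
\end{equation}
where the last term is absent for $g=0$. So to evaluate \eqref{eq:conv} we only need to convolve $\delta$ and $E$ repeatedly with $\one$ and $N$. By \eqref{eq:integrals} and Proposition \ref{prop:N}, this can be done in the free $\ZZ[q]$-module on the symbols $\delta,N,\one,\St,E,\bar E$, whose values at $\pm\Id$ lie in $\ZZ[q]$. The answer is therefore the image of an element of $\ZZ[q]$, and we may compute that element over $\QQ(q)$.

On the span of the first four symbols, define four linear forms by the left part of the table
$$
\begin{array}{c|cccc|cc}
&\delta&N&\one&\St&\Phi&N-\delta\\\hline
\chi_1&1&q^2&q^3-q&0&q^3-q&q^2-1\\
\chi_2&1&1&0&q^2-1&q^2-1&0\\
\chi_+&1&q&0&0&q^2-q&q-1\\
\chi_-&1&-q&0&0&q^2+q&-q-1
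\end{array}
$$
By the same rules, each form satisfies $\chi(N*f)=\chi(N)\chi(f)$ and $\chi(\one*f)=\chi(\one)\chi(f)$. The values of $\delta,N,\one,\St$ are $1,1,1,q$ at $\Id$, and $0,0,1,q$ at $-\Id$. Checking on these four symbols, we find
$$
f(\sigma\Id)=\frac{\chi_1(f)}{q^3-q}+\frac{q\,\chi_2(f)}{q^2-1}+\frac{a'_\sigma(q+1)}{2}\,\frac{\chi_+(f)}{q^2-q}+\frac{b'_\sigma(q-1)}{2}\,\frac{\chi_-(f)}{q^2+q},
$$
where $(a'_1,b'_1)=(q-2,q)$ and $(a'_{-1},b'_{-1})=(-1,-1)$. For $f=\Phi^{2g}*(N-\delta)^r$, this is the formula of the theorem with $a'_\sigma,b'_\sigma$ in place of $a_\sigma,b_\sigma$.

Finally, write $E=E_++E_-$ with $E_\pm=(E\pm\bar E)/2$. Both $\one$ and $N$ act on $E_\pm$ through $\chi_\pm$. Since $E(\Id)=q$ and $E(-\Id)=1$, we have $E_+(\sigma\Id)=(q+1)/2$ and $E_-(\sigma\Id)=\sigma(q-1)/2$. So the last term of \eqref{eq:power} adds $2^{2g}-1$ to $a'_\sigma$, and $\sigma(2^{2g}-1)$ to $b'_\sigma$. This gives $a_\sigma$ and $b_\sigma$.
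\end{proof}

\section{The Grothendieck ring without the conic relation}\label{sec:full}

In this section we prove Theorem B. Classes and functions are now taken without the relation \eqref{eq:conic}. Lemma \ref{lem:hyperplane}, Lemma \ref{lem:squares} and \eqref{eq:conv} remain valid.

\subsection{An invariant that detects Brauer classes}

The following invariant is in the spirit of those of Ekedahl \cite{Eke}. For $Y$ smooth and projective, let $\beta_k(Y)$ be the dimension of the quotient of $H_{2k}(Y;\FF_2)$ by the classes of algebraic cycles. By Bittner's theorem \cite{Bit}, the group $\KVar$ is presented by the classes of smooth projective varieties, subject to $[\emptyset]=0$ and to $[\mathrm{Bl}_ZY]-[D]=[Y]-[Z]$ for blow-ups with smooth centre $Z$ and exceptional divisor $D$. The blow-up and projective bundle formulas for homology and Chow groups then show that $\beta=\sum_k\beta_kq^k$ extends to a $\ZZ[q]$-linear map
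$$
\beta:\KVar\to\ZZ[q],\qquad\beta(1)=0.
$$
In particular, if $\beta(X)\neq0$, then $p(q)[X]\notin\ZZ[q]$ for every non-zero polynomial $p$.

By resolution of singularities, $\beta_k$ vanishes on varieties of dimension at most $k$. For $Y$ smooth, projective and irreducible of dimension $k+1$, the Kummer sequence identifies the quotient above with $\Br(Y)[2]$. Hence
\begin{equation}\label{eq:brauer}
\beta_k(Z)=\sum_i\dim\Br(Z_i)[2]\qquad\text{if }\dim Z\leq k+1,
\end{equation}
where the $Z_i$ are smooth projective models of the components of $Z$ of dimension $k+1$. In the next dimension we have a criterion for an inequality. We fix an identification of the roots of unity with $\QQ/\ZZ$.

\begin{lem}\label{lem:positive}
Let $\bar V$ be smooth, projective and irreducible of dimension $k+2$, and let $V$ be the complement of a simple normal crossing divisor $\bigcup D_i$. Suppose that no non-zero class in $H^3(\CC(V),\QQ/\ZZ)$ is unramified along all the prime divisors of $V$ and all those $D_i$ that are rational. Then $\beta_k(V)\geq0$.
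\end{lem}

\begin{proof}
We have $\beta_k(V)=\beta_k(\bar V)-\sum\beta_k(D_i)$. So it suffices to show that the map $\bigoplus H_{2k}(D_i;\FF_2)\to H_{2k}(\bar V;\FF_2)$ is injective modulo algebraic classes. Suppose that $(\gamma_i)$ maps to the class of a cycle $z$, and let $A=|z|\cup\bigcup D_i$. Then $\sum\gamma_i-z\in H_{2k}(A;\FF_2)$ is the boundary of a class
$$
\eta\in H_{2k+1}(\bar V,A;\FF_2)=H^3(\bar V\setminus A;\FF_2).
$$
The image of $\eta$ in $H^3(\CC(V),\QQ/\ZZ)$ is unramified along the divisors of $V$. Its residue along $D_i$ is the class of $\gamma_i$ in $\Br(D_i)\subseteq\Br(\CC(D_i))$, which is zero if $D_i$ is rational. By hypothesis the image of $\eta$ is zero. So all its residues vanish, and every $\gamma_i$ is algebraic.
\end{proof}

We will use three published results.
\begin{itemize}
\item[(R1)] Smooth projective models of the fourfold
$$
ys_1^2+xs_2^2+xys_3^2+x^2+y^2+1-2(xy+x+y)=0
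$$
have non-zero $2$-torsion in their Brauer group \cite[Proposition 11]{HPT}.
\item[(R2)] If $Q$ is a smooth projective quadric of dimension $3$ over a field $F\supseteq\CC$, every class in $H^3(F(Q),\QQ/\ZZ)$ that is unramified on $Q$ comes from $F$ \cite[Theorem 5]{KRS}.
\item[(R3)] A class in $H^3(\CC(\Gm^n),\QQ/\ZZ)$ that is unramified on $\Gm^n$ is a $\QQ/\ZZ$-linear combination of symbols of three distinct coordinates. This is the standard consequence of homotopy invariance and localization in \cite{Ros}.
\end{itemize}

\subsection{Genus two}

By \eqref{eq:conv}, $\Rep_{2,0}^{-1}$ has the same class as
$$
Y=\{(x_1,\dots,x_4)\in G^4\mid x_1^2x_2^2=-x_3^2x_4^2\}.
$$
We use coordinates suggested by Penner's $\lambda$-lengths. Let $v$ be the first standard basis vector, and put $h=x_1^2x_2^2$, $y_i=\tr x_i$ and $\tau_i=\tr(-x_i^2)=2-y_i^2$. Call $(x_1,x_2)$ \emph{generic} if $v$, $x_2^2v$ and $hv$ are pairwise independent. In that case $y_i\neq0$, and $x_i=(\Id+x_i^2)/y_i$. In the basis $v,hv$ we have
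$$
h=\begin{pmatrix}0&-1\\1&t\end{pmatrix},\qquad
-x_2^2=\begin{pmatrix}-a&(a^2+a\tau_2+1)/b\\-b&a+\tau_2\end{pmatrix},\qquad ab\neq0.
$$
The only constraint on $(h,a,b,y_1,y_2)$ is $\tr(-hx_2^{-2})=\tau_1$, which reads
$$
2-t=f(a,b,y_1,y_2):=\frac{(a+b+1)^2}{ab}-\frac{y_1^2}{a}-\frac{y_2^2}{b}.
$$
A matrix $h$ with $h_{21}\neq0$ is determined by $(h_{21},h_{11},t)$. So the generic pairs form a copy of $\Gm\times\Aff^1\times\Gm^4$. The open set $Y^\circ\subseteq Y$ where both $(x_1,x_2)$ and $(x_3,x_4)$ are generic is therefore $\Gm\times\Aff^1\times W$, where
$$
W=\{f(a,b,y_1,y_2)+f(c,d,y_3,y_4)=4\}\subseteq\Gm^8.
$$

\begin{lem}\label{lem:boundary}
The complement $Z=Y\setminus Y^\circ$ has dimension $8$, and $\beta_7(Z)\geq1$.
\end{lem}

\begin{proof}
Squaring has finite fibres, except for a surface over $-\Id$. So the dimensions $d_n$ of the loci $x_1^2\cdots x_n^2=\pm\Id$ satisfy $d_1=2$ and $d_n\leq\max(3n-3,d_{n-1}+2)$. This gives $d_2\leq4$ and $d_3\leq6$. Hence the locus in $Y$ where $h$ or some $x_i^2$ is scalar has dimension at most $8$. For any other point of $Y$, a general conjugate lies in $Y^\circ$, so the point lies in the closure of $Y^\circ$. As $\dim Y^\circ=9$, we get $\dim Z\leq8$.

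Consider the part of $Z$ where $\tr x_4=0$ and $(x_1,x_2)$ is generic. There $x_4^2=-\Id$ and $x_3^2=h$, so $x_3$ is determined by its trace $y_3\neq0$, subject to $y_3^2=t+2=4-f(a,b,y_1,y_2)$. This part is the product of a rational fourfold with an open subset of
$$
(a+b+1)^2-4ab-by_1^2-ay_2^2+aby_3^2=0.
$$
For $x=-a$ and $y=-b$, this is the equation in (R1). The Brauer group is a stable birational invariant, so \eqref{eq:brauer} gives $\beta_7(Z)\geq1$.
\end{proof}

\begin{lem}\label{lem:open}
We have $\beta_5(W)\geq0$.
\end{lem}

\begin{proof}
Let $T=\Gm^4$ have coordinates $a,b,c,d$ and function field $F$. Put $p=(a+b+1)^2/(ab)$ and $p'=(c+d+1)^2/(cd)$. The variety $W$ is smooth and irreducible of dimension $7$. Its generic fibre over $T$ is the complement of the coordinate hyperplanes in the quadric
$$
Q:\quad\frac{y_1^2}{a}+\frac{y_2^2}{b}+\frac{y_3^2}{c}+\frac{y_4^2}{d}=(p+p'-4)\,y_0^2.
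$$
The following nine divisorial valuations of $\CC(W)$ have residue fields that are rational over $\CC$.
\begin{itemize}
\item The divisor $y_0=0$ of $Q$. Its equation is linear in $1/a$.
\item The divisor $y_4=0$ of $Q$, and by symmetry $y_1=0$, $y_2=0$ and $y_3=0$. With $m=4-f(a,b,y_1,y_2)$ and $c=du-d-1$, its equation becomes $d(u^2-mu+m)=y_3^2-m$, which is linear in $d$.
\item The divisor $a=0$ in the closure of $W$ in $\Aff^1\times\Gm^7$, and by symmetry $b=0$, $c=0$ and $d=0$. Its equation is $(b+1)^2=by_1^2$. So $a$ is a uniformizer, and the residue field is $\CC(\sqrt b,c,d,y_2,y_3,y_4)$.
\end{itemize}
None of them has a centre on $W$, so $W$ has a simple normal crossing compactification in which all nine are boundary components. By Lemma \ref{lem:positive}, it suffices to show that a class $\eta\in H^3(\CC(W),\QQ/\ZZ)$ that is unramified on $W$ and at these valuations is zero. Such a class is unramified on $Q$, so by (R2) it comes from some $\eta_0\in H^3(F,\QQ/\ZZ)$.

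We claim that $\eta_0$ is unramified on $T$. Let $\kappa$ be the function field of a prime divisor of $T$. The fibre $W_\kappa$ is integral, so the residue of $\eta_0$ lies in the kernel of $\Br(\kappa)\to\Br(\kappa(W_\kappa))$. For a smooth projective quadric, the corresponding kernel is zero whenever the hyperplane class generates the Galois invariants of the geometric Picard group. This holds for threefolds, and for surfaces of non-square discriminant.

If $p+p'\neq4$ in $\kappa$, then $W_\kappa$ is open in a smooth quadric threefold. If $p+p'=4$, it is open in the cone over a quadric surface of discriminant $abcd$, which is $p(4-p)$ up to squares. In this case $p$ is not constant in $\kappa$, because the level sets of $(p,p')$ are surfaces. So $\kappa$ is the function field over $\CC(p)$ of the product of the smooth conics
$$
(a+b+1)^2=p\,ab,\qquad(c+d+1)^2=(4-p)\,cd.
$$
Thus $\CC(p)$ is algebraically closed in $\kappa$, and $p(4-p)$ is not a square in $\kappa$. In both cases the residue is zero, as claimed.

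By (R3),
$$
\eta_0=\rho_1(b,c,d)+\rho_2(a,c,d)+\rho_3(a,b,d)+\rho_4(a,b,c),\qquad\rho_i\in\QQ/\ZZ.
$$
The residue of $\eta$ at $a=0$ vanishes, so $\rho_2(c,d)+\rho_3(b,d)+\rho_4(b,c)=0$ over the field $\CC(\sqrt b,c,d,y_2,y_3,y_4)$. Taking residues at $c=0$ and then at $d=0$ gives $\rho_2=0$. By symmetry all the $\rho_i$ vanish, and $\eta=0$.
\end{proof}

Since $\beta(Y)=(q^2-q)\beta(W)+\beta(Z)$ and $\beta_7(W)=\beta_8(Z)=0$, the two lemmas give
\begin{equation}\label{eq:nonzero}
\beta_8(Y)+\beta_7(Y)=\beta_5(W)+\beta_7(Z)\geq1.
\end{equation}

\subsection{Adding marked points}

\begin{lem}\label{lem:recursion}
In $\KVar$, the class $[\Rep^\sigma_{g,r+1}]+(q+1)[\Rep^\sigma_{g,r}]$ lies in $\ZZ[q]$.
\end{lem}

\begin{proof}
We imitate induction from a Borel subgroup. For a function $\psi$ on $\Gm$, let $I\psi(h)$ be the integral of $\psi(h|_L)$ over the lines $L$ fixed by $h$. On $\Gm$, the $\ZZ[q]$-span $R$ of $\one_{\lambda=1}$, $1$ and $\eps$ is closed under convolution, because $1+\eps$ is the class of the homomorphism $\lambda\mapsto\lambda^2$. Let $M$ be the $\ZZ[q]$-span of $\one$ and $I(R)$. Its elements take values in $\ZZ[q]$ at $\pm\Id$.

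In a basis adapted to $L$, an element $x=\left(\begin{smallmatrix}\lambda&u\\0&1/\lambda\end{smallmatrix}\right)$ fixing $L$ satisfies $\tr(x^{-1}h)=h_{11}/\lambda+\lambda h_{22}-uh_{21}$. Integrating over $u$, $\lambda$ and $L$ gives
$$
I\psi*\phi(t)=q\,I(\psi*\tilde\phi)+(q+1-I1)\textstyle\int\psi\int\phi,\qquad\tilde\phi(\lambda)=\phi(\lambda+\lambda^{-1}).
$$
For $\phi(t)=\one,N,e$, the function $\tilde\phi$ is $1$, $\one_{\lambda=1}$, $\eps-\one_{\lambda=1}$ respectively. So $M$ is stable under convolution with $S$ and $N$. It contains $N+q\delta=I\one_{\lambda=1}$, hence also $S^{2g}*(N-\delta)^r*(N+q\delta)$. By \eqref{eq:conv}, the value of this function at $\sigma\Id$ is the class in the statement.
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma \ref{lem:recursion} and \eqref{eq:nonzero} give $\beta(\Rep_{2,r}^{-1})=(-q-1)^r\beta(Y)\neq0$. This proves the second assertion.

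For the first, note that $\ZZ[q]$ embeds in $\cK$, as the Deligne--Hodge polynomial shows. By Theorem A and Lemma \ref{lem:recursion}, it is enough to see that $[\Rep^\sigma_{g,0}]\in\ZZ[q]$ for $g\leq1$. This is trivial for $g=0$. For $g=1$, the class is $\int_hS(h)S(\sigma h^{-1})$. The locus $t=\pm2$ contributes an element of $\ZZ[q]$, and the rest is
$$
\int_{t\neq\pm2}\big(1+\eps(2-t)\big)\big(1+\eps(2-\sigma t)\big)\big(q^2+q\,\eps(t^2-4)\big).
$$
This is a $\ZZ[q]$-linear combination of classes of curves whose function fields lie in $\CC(\sqrt{2-t},\sqrt{2+t})$. That is the function field of a complex conic. So all these curves are rational, and their classes lie in $\ZZ[q]$.
\end{proof}

\end{document}
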